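\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hardy Space Estimates by Duality]
{Hardy Space Estimates for the Inhomogeneous Laplace Equation
on Bounded Domains:\\ A Proof by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Krantz--Li theorem on elliptic estimates in
Hardy spaces for domains of finite smoothness. The proof uses no Green's
function, and it is the same for the Dirichlet and Neumann problems.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D\subset\RR^n$, $n\ge 2$, is a bounded domain whose boundary is
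at least Lipschitz, and functions are real valued. Goldberg's local Hardy
space $h^p(\RR^n)$ \cite{G} gives rise to two spaces on $D$, both due to Chang,
Krantz and Stein \cite{CKS}. The space $h^p_r(D)$ consists of the restrictions
to $D$ of elements of $h^p(\RR^n)$, with the quotient quasi-norm. The space
$h^p_z(D)$ consists of the elements of $h^p(\RR^n)$ supported in $\Dbar$.
For $p>1$ both are $L^p(D)$.

Fix a non-negative $\phi\in C_0^\infty(B(0,1))$ of integral one. Write
$\phi_t(x)=t^{-n}\phi(x/t)$ and $\delta(x)=\dist(x,\partial D)$. For a
distribution $g$ on $D$, put
\[
g^+(x)=\sup_{0<t<\delta(x)}|\phi_t*g(x)|,\qquad x\in D .
\]
Miyachi's theorem \cite{M} and the Hardy--Littlewood maximal theorem give,
respectively,
\begin{equation}\label{max}
\|g\|_{h^p_r(D)}\le C\|g^+\|_{L^p(D)}\quad(0<p\le1),\qquad
\|g^+\|_{L^2(D)}\le C\|g\|_{L^2(D)} .
\end{equation}

For $f\in L^2(D)$, we denote by $Gf$ the weak solution of
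\begin{equation}\label{dir}
\Delta u=f\ \text{ in } D,\qquad u=0\ \text{ on }\partial D,
\end{equation}
and by $Nf$ the weak solution with mean zero of
\begin{equation}\label{neu}
\Delta u=f-\frac1{|D|}\int_D f\ \text{ in } D,\qquad
\frac{\partial u}{\partial\nu}=0\ \text{ on }\partial D .
\end{equation}
Here $\nu$ is the outer normal. For compatible data, that is, when
$\int_Df=0$, \eqref{neu} is the usual Neumann problem. Both operators extend
to $h^p_z(D)$ by transposition; see Section 3. For smooth domains the basic
result is the following (see also Chang, Dafni and Stein \cite{CDS}).

\begin{theorem}[\cite{CKS}]
If $\partial D$ is $C^\infty$ and $0<p\le1$, then $\partial_i\partial_jG$ and
$\partial_i\partial_jN$ are bounded from $h^p_z(D)$ to $h^p_r(D)$.
\end{theorem}

Some smoothness is indispensable: Jerison and Kenig \cite{JK} found a $C^1$
domain and a smooth $f$ for which $\nabla^2Gf$ is not integrable. Convexity
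can take the place of smoothness when $p>n/(n+1)$. This is shown by Duong,
Hofmann, Mitrea, Mitrea and Yan \cite{DHMMY} and by Bui and Duong \cite{BD},
who reach smaller $p$ by replacing $h^p_z(D)$ with spaces adapted to the
operator. Krantz and Li \cite{KL} kept the space $h^p_z(D)$ and showed that a
finite amount of smoothness suffices for each $p$. Set
\[
s=n(1/p-1),\qquad \alpha(p,\epsilon)=\max\{2,s\}+\epsilon .
\]
Our purpose is to give a short proof of their main theorem.

\begin{theorem}[\cite{KL}]\label{main}
Let $0<p<\infty$ and $\epsilon>0$, and suppose that $\partial D$ is of class
$C^{\alpha(p,\epsilon)}$. Then, for all $f\in h^p_z(D)$ and $1\le i,j\le n$,
\[
\|\partial_i\partial_jGf\|_{h^p_r(D)}+\|\partial_i\partial_jNf\|_{h^p_r(D)}
\le C_{p,n,\epsilon}(D)\,\|f\|_{h^p_z(D)} .
\]
\end{theorem}

\noindent{\bf Note 1:} As in \cite{CDS}, we regard $f\in h^p_z(D)$ as a
distribution on $\RR^n$. If one starts with a distribution on $D$, as in
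\cite{CKS} and \cite{KL}, the theorem applies to each of its extensions in
$h^p(\RR^n)$ supported in $\Dbar$. For $p<1$ the extension is necessarily part
of the datum. Indeed, a difference of two point masses on $\partial D$ then
lies in $h^p(\RR^n)$ and vanishes in $D$, yet it is a non-zero Neumann datum.
\medskip

The proof in \cite{KL} splits each solution into a Newtonian potential and a
correction. The potential is handled by the $H^p$ theory of singular
integrals. Most of the work goes into pointwise bounds for high order mixed
derivatives of the two correction kernels, one for each boundary condition.

We make no such splitting and estimate no such kernel. We linearize the maximal
function of $\partial_i\partial_jGa$ or $\partial_i\partial_jNa$, where $a$ is
an atom, and transpose. This leaves the integral of $a$ against a single
solution $v$ of the same boundary value problem. The global $L^2$ estimate
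controls the size of $v$. The local Schauder estimate then controls its
smoothness near the atom, and the moments of $a$ finish the proof.

Apart from standard properties of $h^p(\RR^n)$, we quote only \eqref{max}, the
atomic decomposition of \cite{CKS}, and the classical $W^{2,q}$ and Schauder
estimates. All of these enter the proof in \cite{KL} as well, the last in the
derivation of formula (2.11) there.

The individual devices are not new. The closest argument that we know is that
of Dong and Kim \cite{DK} and of Dong, Escauriaza and Kim
\cite[Section 3]{DEK}, who prove weak type $(1,1)$ estimates by testing
against adjoint solutions on dyadic annuli. Linearizing a maximal function is
the classical method of Kolmogorov, Seliverstov and Plessner. Summing $L^2$
bounds over annuli is the usual molecular argument; see Adolfsson \cite{A} for
Green potentials. The reduction to atoms and the subtraction of a Taylor
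polynomial are as in \cite{KL}. Our contribution is to combine these devices
so that the Green's function is not needed.

\medskip
\noindent{\bf Note 2:} Besides Theorem \ref{main}, \cite{KL} contains a remark
on the borderline $\epsilon=0$, a Hardy--Sobolev variant, and examples
concerning sharpness. We do not take these up.
\medskip

Section 2 contains the estimate for $v$. Section 3 reduces Theorem \ref{main}
to a bound for one atom, and Section 4 proves that bound for both boundary
conditions.

\section{Estimates for derivatives of the adjoint solution}

From now on $K$ stands for either $G$ or $N$, and
\[
T=\partial_i\partial_jK .
\]
The operator $K$ is symmetric: for $f,\psi\in L^2(D)$, the weak form of
\eqref{dir} or \eqref{neu} gives
\begin{equation}\label{sym}
\int_D\psi\,Kf=-\int_D\nabla K\psi\cdot\nabla Kf=\int_Df\,K\psi .
\end{equation}

Fix a non-integer $\sigma$ with $\max\{2,s\}<\sigma\le\alpha(p,\epsilon)$, so
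that $\partial D$ is of class $C^\sigma$. Write $\sigma=m+\theta$, where
$m\ge2$ is an integer and $0<\theta<1$, and let $d$ be the diameter of $D$.
The constants $C,c>0$ depend only on $n,p,\sigma,\phi$ and $D$, unless a
subscript indicates otherwise. For a ball $B$ of radius $R$ and an integer
$k\ge0$, we use the scale invariant H\"older norm
\[
\|v\|_{k+\theta,B}=\sum_{l=0}^kR^l\sup_{D\cap B}|\nabla^lv|
+R^{k+\theta}\sup_{\substack{x,y\in D\cap B\\ x\ne y}}
\frac{|\nabla^kv(x)-\nabla^kv(y)|}{|x-y|^\theta}.
\]
The concentric ball of radius $\lambda R$ is denoted by $\lambda B$.

The next proposition collects the classical elliptic theory that we use.

\begin{proposition}\label{classical}
{\rm(a)} For $1<q<\infty$ we have $\|Kf\|_{W^{2,q}(D)}\le C_q\|f\|_{L^q(D)}$.

{\rm(b)} If $\psi\in C_0^\infty(D)$, then $v=K\psi$ belongs to
$C^\sigma(\Dbar)$. For every ball $B$ with center in $\Dbar$ and radius
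$R\le d$,
\begin{equation}\label{schauder}
\|v\|_{\sigma,B}\le C\Big(R^2\|\Delta v\|_{\sigma-2,2B}
+\sup_{D\cap2B}|v|\Big).
\end{equation}
\end{proposition}

For (a), see \cite[Theorem 15.2]{ADN} or \cite[Chapter 2]{Gr}. In (b),
solvability in $C^{2,\theta}(\Dbar)$ is \cite[Theorem 6.14]{GT} for $G$ and
\cite[Theorem 3.1]{N} for $N$. The higher regularity and \eqref{schauder} are
the local Schauder theorem \cite[Theorem 7.3]{ADN}, applied on $R^{-1}D$. The
constant is independent of $B$ because this dilation replaces a boundary graph
$h(x')$ by $R^{-1}h(Rx')$. Hence the domains $R^{-1}D$, $0<R\le d$, have
boundary charts of a fixed size with uniformly bounded $C^\sigma$ norms.

It is well known that the supremum in \eqref{schauder} can be replaced by an
$L^2$ norm. We include the standard argument.

\begin{lemma}\label{L2}
For $v$ and $B$ as in Proposition \ref{classical}(b),
\[
\|v\|_{\sigma,B}\le C\Big(R^2\|\Delta v\|_{\sigma-2,3B}
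+R^{-n/2}\|v\|_{L^2(D)}\Big).
\]
\end{lemma}

\begin{proof}
Put $A=R^2\|\Delta v\|_{\sigma-2,3B}$ and
$\rho(x)=\dist(x,\RR^n\setminus3B)$. Let $\rho^{n/2}|v|$ attain its maximum
over $\Dbar$ at $z$; we may assume that the maximum is positive. Write
$\rho_0=\rho(z)$ and $M=|v(z)|$. Then $|v|\le2^{n/2}M$ on
$D\cap B(z,\rho_0/2)$, so \eqref{schauder} gives
\[
\rho_0|\nabla v|\le C(A+M)\quad\text{on } D\cap B(z,\rho_0/4).
\]
Since $D$ is Lipschitz, it contains a cone with vertex $z$, fixed aperture and
height $c\rho_0$. If $M>A$ and $c$ is small enough, then $|v|\ge M/2$ on this
cone, whence $\rho_0^{n/2}M\le C\|v\|_{L^2(D)}$. If $M\le A$, then
$\rho_0^{n/2}M\le(3R)^{n/2}A$. As $\rho\ge R$ on $2B$, in both cases
\[
\sup_{D\cap2B}|v|\le R^{-n/2}\rho_0^{n/2}M
\le C\big(A+R^{-n/2}\|v\|_{L^2(D)}\big).
\]
Now insert this in \eqref{schauder}.
\end{proof}

We can now estimate the adjoint solution.

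\begin{theorem}\label{adjoint}
Let $B=B(x_0,R)$ with $x_0\in D$ and $R\le d$. Suppose that
$W\in C_0^\infty(D)$, extended by zero, satisfies
\begin{equation}\label{W}
\|W\|_{L^2(D)}\le1,\qquad
\sup_{3B}|\nabla^kW|\le R^{-n/2-k}\quad(0\le k\le m+1).
\end{equation}
Then $v=K(\partial_i\partial_jW)$ satisfies
$\|v\|_{\sigma,B}\le CR^{-n/2}$, and
\begin{equation}\label{transpose}
\int_DW\,Tf=\int_Df\,v\qquad\text{for all } f\in L^2(D).
\end{equation}
\end{theorem}

\begin{proof}
Two integrations by parts and \eqref{sym} give \eqref{transpose}. Taking $f=v$
and using Proposition \ref{classical}(a) with $q=2$, we find
\[
\|v\|_{L^2(D)}^2\le\|Tv\|_{L^2(D)}\le C\|v\|_{L^2(D)} .
\]
Thus $\|v\|_{L^2(D)}\le C$. Since $\partial_i\partial_jW$ has integral zero,
we have $\Delta v=\partial_i\partial_jW$ for both boundary conditions. So
\eqref{W} gives $R^2\|\Delta v\|_{\sigma-2,3B}\le CR^{-n/2}$, and Lemma
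\ref{L2} completes the proof.
\end{proof}

For $0<p\le1$, let $[s]$ be the integer part of $s$, and put
\[
\gamma=\min\{\sigma,[s]+1\}.
\]
Observe that $\gamma>s$.

\begin{corollary}\label{taylor}
Let $0<p\le 1$, and let $B$ and $W$ be as in Theorem \ref{adjoint}. Let
$Q\subset D$ be a cube with center $x_0$ and diameter $r\le R$. If
$a\in L^2(D)$ is supported in $Q$ and is orthogonal to all polynomials of
degree at most $[s]$, then
\[
\Big|\int_DW\,Ta\Big|\le C\Big(\frac rR\Big)^{\gamma}R^{-n/2}\|a\|_{L^1(D)} .
\]
\end{corollary}

\begin{proof}
Note that $[s]\le m$. Let $P$ be the Taylor polynomial of $v$ at $x_0$ of
degree $[s]$. Since $Q$ is a convex subset of $D\cap B$, Taylor's formula gives
\[
\sup_Q|v-P|\le C(r/R)^\gamma\|v\|_{\sigma,B}\le C(r/R)^\gamma R^{-n/2}.
\]
Here we use the supremum of $|\nabla^{[s]+1}v|$ if $[s]<m$, and the H\"older
seminorm of $\nabla^mv$ if $[s]=m$. By \eqref{transpose},
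$\int_DW\,Ta=\int_Qa\,(v-P)$, and the result follows.
\end{proof}

\section{Reduction of Theorem \ref{main}}

For $p>1$ both Hardy spaces are $L^p(D)$, and Theorem \ref{main} is the
classical estimate of Proposition \ref{classical}(a). We therefore assume from
now on that $0<p\le1$.

By an \emph{atom} we mean a function $a\in L^2(D)$, extended by zero, of one
of the following two kinds:
\begin{enumerate}
\item[(i)] $\|a\|_{L^2(D)}\le1$;
\item[(ii)] $a$ is supported in a cube $Q\subset D$, satisfies
$\|a\|_{L^2(D)}\le|Q|^{1/2-1/p}$, and is orthogonal to all polynomials of
degree at most $[s]$.
\end{enumerate}
Up to a constant factor, kind (i) includes the atoms on large cubes, which
need no cancellation. We use the following real variable theorem of Chang,
Krantz and Stein \cite[Theorem 3.2]{CKS}; see also \cite{CDS}. It holds on
every bounded Lipschitz domain.

\begin{theorem}\label{atomic}
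Each $f\in h^p_z(D)$ is the sum of a series $\sum_k\lambda_ka_k$, convergent
in $h^p(\RR^n)$, in which the $a_k$ are atoms and
$\sum_k|\lambda_k|^p\le C\|f\|_{h^p_z(D)}^p$.
\end{theorem}

We now define $Kf$ for such an $f$. Given $\psi\in C_0^\infty(D)$, extend
$K\psi\in C^\sigma(\Dbar)$ to a compactly supported function
$V\in C^\sigma(\RR^n)$ \cite[Lemma 6.37]{GT}. The dual of $h^p(\RR^n)$ is the
H\"older--Zygmund class of order $s$ when $p<1$, and is $\mathrm{bmo}$ when
$p=1$ \cite{G}. It contains $V$ because $\sigma>s$. So we may set
\begin{equation}\label{def}
\langle Kf,\psi\rangle:=\langle f,V\rangle
=\sum_k\lambda_k\int_Da_k\,K\psi=\sum_k\lambda_k\int_D\psi\,Ka_k .
\end{equation}
The pairing $\langle f,V\rangle$ does not involve the decomposition, and the
sums do not involve the extension. Hence $Kf$ depends on neither, and
$Kf=\sum_k\lambda_kKa_k$ as distributions on $D$. By \eqref{sym}, this is the
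usual solution when $f\in L^2(D)$. Since $L^2(D)$ is dense in $h^p_z(D)$, it
is the only continuous extension of $K$ to that space.

Theorem \ref{main} is a consequence of the following estimate.

\begin{theorem}\label{oneatom}
For every atom $a$ we have $\displaystyle\int_D\big((Ta)^+\big)^p\,dx\le C$.
\end{theorem}

Indeed, taking $\psi=\partial_i\partial_j[\phi_t(x-\cdot)]$ with $t<\delta(x)$
in \eqref{def} shows that $(Tf)^+\le\sum_k|\lambda_k|(Ta_k)^+$ at every point
of $D$. Since $p\le1$, \eqref{max} and Theorems \ref{atomic} and \ref{oneatom}
then give
\[
\|Tf\|_{h^p_r(D)}^p\le C\sum_k|\lambda_k|^p\int_D\big((Ta_k)^+\big)^p\,dx
\le C\|f\|_{h^p_z(D)}^p .
\]

\section{The Dirichlet and Neumann Problems}

It remains to prove Theorem \ref{oneatom}. The main step is the decay of the
maximal function away from the atom.

\begin{lemma}\label{decay}
Let $a$ be an atom of kind {\rm(ii)} whose cube has center $x_0$ and diameter
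$r$. If $r\le R\le d$ and $B=B(x_0,R)$, then
\[
\|(Ta)^+\|_{L^2(D\setminus4B)}
\le C\Big(\frac rR\Big)^\gamma R^{-n/2}\|a\|_{L^1(D)} .
\]
\end{lemma}

\begin{proof}
Write $g=Ta\in L^2(D)$. Let $F$ be a finite set of positive rationals, and let
$E=\{x\in D\setminus4B:\delta(x)>\min F\}$. For $x\in E$, let $t(x)$ be the
least $t\in F\cap(0,\delta(x))$ that maximizes $|\phi_t*g(x)|$. This is a
measurable function of $x$.

Since $\phi_t*g(x)$ is continuous in $t$, the functions
$\chi_E(x)|\phi_{t(x)}*g(x)|$ increase to $g^+$ on $D\setminus4B$ as $F$
increases to the set of all positive rationals. By monotone convergence and
duality, it is enough to bound
\[
\int_Ew(x)\,(\phi_{t(x)}*g)(x)\,dx=\int_DW\,Ta,
\qquad W(y)=\int_Ew(x)\,\phi_{t(x)}(x-y)\,dx,
\]
uniformly over all $F$ and all $w$ with $\|w\|_{L^2(E)}\le1$. In view of
Corollary \ref{taylor}, we need only check that $W\in C_0^\infty(D)$ and that
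$W/C$ satisfies \eqref{W}.

The function $W$ is a finite sum of convolutions with smooth functions, so it
is smooth. The support of $\phi$ lies in $B(0,\kappa)$ for some $\kappa<1$.
Hence $W$ is supported in the compact set
$\{y\in D:\delta(y)\ge(1-\kappa)\min F\}$.

For $h\in L^2(D)$, \eqref{max} gives
\[
\Big|\int_DW\,h\Big|\le\int_E|w|\,h^+\le C\|h\|_{L^2(D)} .
\]
Thus $\|W\|_{L^2(D)}\le C$.

Finally, $|\nabla^k\phi_t|\le C_kt^{-n-k}$, and $\phi_t$ is supported in
$B(0,t)$. So $|\nabla^k\phi_t(z)|\le C_k|z|^{-n-k}$ for all $t>0$. If
$y\in3B$ and $x\in E$, then $|x-y|\ge R$. The Cauchy--Schwarz inequality
therefore gives
\[
|\nabla^kW(y)|\le C_k\Big(\int_{|z|\ge R}|z|^{-2n-2k}\,dz\Big)^{1/2}
\le C_kR^{-n/2-k},\qquad y\in3B .
\]
This verifies \eqref{W} and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneatom}]
By H\"older's inequality, every measurable set $S\subset D$ satisfies
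\begin{equation}\label{holder}
\int_S\big((Ta)^+\big)^p\,dx\le|S|^{1-p/2}\,\|(Ta)^+\|_{L^2(S)}^p .
\end{equation}
Also $\|(Ta)^+\|_{L^2(D)}\le C\|a\|_{L^2(D)}$, by \eqref{max} and Proposition
\ref{classical}(a). Taking $S=D$ disposes of atoms of kind (i).

Let $a$ be of kind (ii), with $x_0$ and $r$ as in Lemma \ref{decay}. Then
\[
\|a\|_{L^2(D)}\le Cr^{n/2-n/p},\qquad\|a\|_{L^1(D)}\le Cr^{-s}.
\]
For $S=D\cap B(x_0,4r)$, the right side of \eqref{holder} is at most
$Cr^{n-np/2}\,r^{np/2-n}=C$.

The rest of $D$ is the union of the sets
\[
S_k=\{x\in D:4R_k\le|x-x_0|<8R_k\},\qquad R_k=2^kr,\quad k\ge0,
\]
and $S_k$ is empty when $R_k>d$. By \eqref{holder}, Lemma \ref{decay} and the
identity $n-np=sp$,
\[
\int_{S_k}\big((Ta)^+\big)^p\,dx
\le CR_k^{\,n-np/2}\Big(2^{-k\gamma}R_k^{-n/2}r^{-s}\Big)^p
=C\,2^{-k(\gamma-s)p}.
\]
Since $\gamma>s$, the sum over $k$ is bounded independently of $a$. This
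proves Theorem \ref{oneatom}, and with it Theorem \ref{main}, for both $K=G$
and $K=N$.
\end{proof}

\end{document}
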